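\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\D}{{\cal D}}
\newcommand{\J}{{\cal J}}
\newcommand{\B}{{\cal B}}
\newcommand{\Rot}{{\cal R}}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}

\title{Low--dimensional $q$--tori in long FPU lattices:\\
existence, stability and localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $q$--tori are low--dimensional invariant tori proposed as an explanation
of energy localization in the Fermi--Pasta--Ulam (FPU) lattice. For long
lattices, the evidence for them has been formal or numerical. We prove that
they exist. Consider the lattice with $N-1$ particles, fixed ends, cubic
coefficient $\alpha\neq0$ and any quartic coefficient, and fix any finite set
of seed modes. For all large $N$ we construct linearly stable $q$--tori at
specific energies $\varepsilon$ up to $cN^{-4}$, with $c$ independent of $N$.
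The excluded amplitudes have relative measure $O(N^{-1/6})$. On these tori
the energy spectrum decays exponentially, over all modes and for all times.
At fixed $N^4\varepsilon$ and large $N$, the slope of the bound is logarithmic
in $N^4\varepsilon$, as predicted by Christodoulidi and Efthymiopoulos. For
low--frequency packets we also determine the leading term of the energy of
each mode. Earlier KAM theorems for this lattice concern fixed $N$, and
earlier bounds on packets at this energy scale hold for times of order $N^4$.
\end{abstract}

\section{Introduction}

In 1955 Fermi, Pasta and Ulam \cite{FPU} gave energy to the lowest mode of an
anharmonic chain and found that it did not spread over the spectrum. It stayed
in a few modes, and later studies showed that the remaining modes form an
exponentially decaying tail.

One interpretation rests on exact solutions with such a spectrum. Flach,
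Ivanchenko and Kanakov \cite{FIK} studied the periodic orbits that continue a
single mode, called {\it $q$--breathers}. Christodoulidi, Efthymiopoulos and
Bountis \cite{CEB} introduced the {\it $q$--tori}, which continue a set $\D_0$
of $s$ `seed modes'. Our starting point is the paper \cite{CE} of
Christodoulidi and Efthymiopoulos, who computed these tori in the
$\alpha$--model by Poincar\'e--Lindstedt (PL) series. They identified the
group $\D_k$ of modes that first appear at order $k$. For
$\D_0=\{1,\dots,s\}$ they estimated from the leading terms that the energy
$E^{(k)}$ of the median mode of $\D_k$ behaves as
\begin{equation}\label{law}
E^{(k)}\sim\left(\frac{\alpha^2N^4\varepsilon}{\pi^4s^4}\right)^k ,
\end{equation}
where $\varepsilon$ is the specific energy. They tested the convergence of
the series numerically and left the existence of the tori unproved.

The closest rigorous results are of two kinds (see the survey \cite{BCM}).
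At {\it fixed} $N$, Rink \cite{Rink} and Henrici and Kappeler \cite{HK3}
showed that KAM theory applies to lattices with fixed ends, and Henrici
\cite{Hen} treated perturbations of the Toda lattice with fixed ends.
Caracciolo and Locatelli \cite{CL} constructed elliptic tori in short FPU
chains. These works give no lower bound on the admissible energy as
$N\to\infty$. Results on packets that are {\it uniform} in $N$ hold for finite
times. At $\varepsilon\sim N^{-4}$, Bambusi and Ponno \cite{BP} controlled the
packet for times of order $N^3$, and Bambusi and Maspero \cite{BM} for times
of order $N^4$. The recent paper \cite{BP2} reaches small total energies $E$
independent of $N$, for times somewhat shorter than $1/E$. Exact periodic
travelling waves, which have a single frequency, are also known in the
long--wave regime \cite{FM}.

We prove a KAM theorem for the FPU lattice that is uniform in $N$ at the scale
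$\varepsilon\sim N^{-4}$ singled out by (\ref{law}). We know of no earlier
result of this kind. Unlike \cite{BP,BM,BP2}, it concerns particular solutions,
but it controls them for all times. The model is introduced in Section
\ref{model}, and the results are the following.

i) For $\alpha\ne0$ and any fixed $\D_0$, linearly stable $q$--tori exist up
to $\varepsilon=cN^{-4}$. Their amplitudes fill a set whose relative measure
tends to one as $N\to\infty$ (Section \ref{construction}).

ii) The groups $\D_k$ bound the whole spectrum of these solutions, with the
dependence on $N^4\varepsilon$ given by (\ref{law}) (Section \ref{sequence}).

iii) For low--frequency packets the exponent $k$ is exact, and the leading
coefficient of each mode is given by an explicit recursion (Section
\ref{profiles}).

The proof treats the FPU lattice as a perturbation of the Toda lattice, an
idea going back to \cite{FFM}. It uses the Toda normal form of Henrici and
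Kappeler \cite{HK1,HK2} and the uniform estimates of Bambusi and Maspero
\cite{BM}. Three further facts make a uniform KAM argument possible. The
nonlinear shifts of all Toda frequencies obey a common bound. For each
harmonic of the torus, only $O(\sqrt N)$ pairs of modes can be nearly
resonant. Finally, a rescaling of the modes adapted to the groups $\D_k$
preserves the analytic estimates. A KAM theorem uniform in a different
singular limit, for the Klein--Gordon equation, is proved in \cite{BBG}.

Section \ref{concl} summarizes the results and states what remains open. The
longer proofs are in the appendices.

\section{The Fermi Pasta Ulam model}\label{model}

The Hamiltonian is
\begin{equation}\label{ham}
H=\frac12\sum_{n=1}^{N-1}y_n^2+\sum_{n=0}^{N-1}V(x_{n+1}-x_n),\qquad
V(r)=\frac{r^2}{2}+\frac{\alpha r^3}{3}+\frac{\beta r^4}{4},
\end{equation}
with $x_0=x_N=0$ and $\alpha\neq0$. Its value is $E=N\varepsilon$. Put
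$h=\pi/N$, $\J=\{j\in\mathbb Z:1\le|j|\le N-1\}$ and
\[
\Omega_j=2\sin\frac{jh}{2},\qquad m_j=\frac{\Omega_j}{h},\qquad
\Lambda_j=\frac{\Omega_j}{h^3}.
\]
Then $2|j|/\pi\le|m_j|\le|j|$ on $\J$. The normal modes and their energies are
given by
\[
(x_n,y_n)=\sqrt{\frac2N}\sum_{q=1}^{N-1}(Q_q,P_q)\sin(qnh),\qquad
E_q=\frac12\left(P_q^2+\Omega_q^2Q_q^2\right).
\]
We use the complex variables
\begin{equation}\label{zvar}
z_{\pm q}=\frac{\alpha}{h^2\sqrt{2N}}\,(\Omega_qQ_q\mp iP_q),\qquad
|z_q|^2=\frac{\alpha^2N^3}{\pi^4}E_q .
\end{equation}
For functions $f$ on $\{0,\dots,N-1\}$ let
\[
\chi_j(n)=\cos\big(jh(n+\tfrac12)\big),\qquad
[f]_j=\frac2N\sum_{n=0}^{N-1}f(n)\chi_j(n).
\]
With $u=u(z)=\sum_{j\in\J}z_j\chi_j$ we have $\alpha(x_{n+1}-x_n)=h^2u(n)$.
In the time $h^3t$, the equations of motion are
\begin{equation}\label{eqmo}
\dot z_j=i\Lambda_jz_j+\frac i2\,m_j\,[g(u)]_j,\qquad
g(u)=u^2+\frac{\beta}{\alpha^2}h^2u^3 .
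\end{equation}
The Toda lattice with $V'(r)=(e^{2\alpha r}-1)/2\alpha$ obeys the same
equations, with $g$ replaced by
\[
g_T(u)=\frac{e^{2h^2u}-1-2h^2u}{2h^4}=u^2+\frac23h^2u^3+\cdots .
\]

We regard the $z_j$ as independent complex variables. A state is {\it real}
if $z_{-j}=\bar z_j$, and a map is real if it takes real states to real
states. With $(\rho z)_j=z_{-j}$, both vector fields are {\it reversible},
that is, $X\circ\rho=-\rho X$. We set
\[
\|z\|_0^2=\sum_j|z_j|^2,\qquad \|z\|_1^2=\sum_jj^2|z_j|^2,\qquad
\B_p(R)=\{\|z\|_p<R\}.
\]
Constants, including those in $O(\cdot)$, never depend on $N$.

\section{Construction of $q$--tori from the Toda lattice}\label{construction}

\subsection{Existence and stability}

\noindent{\bf Definition 1:} An invariant torus is {\it linearly stable} if,
in suitable analytic coordinates around it, the transverse variational
equations are constant and diagonal, with purely imaginary or zero
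eigenvalues. In particular all its Lyapunov exponents vanish.

\medskip\noindent{\bf Theorem 1:} {\it Fix $\alpha\ne0$, $\beta\in\mathbb R$,
seed modes $\D_0=\{q_1<\dots<q_s\}$ and a compact box
$\Xi\subset(0,\infty)^s$. There are positive $\lambda_0,N_0,C$, depending only
on these data, with the following property. For every $N\ge N_0$ and
$0<\lambda\le\lambda_0$ there is a compact set $\Xi_{N,\lambda}\subset\Xi$ with
\[
{\rm meas}\,(\Xi\setminus\Xi_{N,\lambda})\le CN^{-1/6},
\]
such that for each $\xi\in\Xi_{N,\lambda}$ the lattice (\ref{ham}) has a real
analytic, linearly stable invariant torus of dimension $s$. The flow on it is
conjugate to a linear flow with Diophantine frequencies
\begin{equation}\label{freq}
\Omega_{q_i}+\frac{h^4\lambda\xi_i}{\Omega_{q_i}}
\Big(1+O(\lambda+N^{-5/6})\Big),\qquad i=1,\dots,s .
\end{equation}
At every point of the torus, up to factors $1+O(\sqrt\lambda+N^{-1})$,
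\begin{equation}\label{energies}
\frac{\alpha^2N^3}{\pi^4}E_{q_i}=\lambda\xi_i,\qquad
\frac{\alpha^2N^4}{\pi^4}\,\varepsilon=\lambda\sum_{i=1}^s\xi_i .
\end{equation}}

Thus $\lambda$ is, up to a fixed factor, the parameter of (\ref{law}), and
$\xi$ prescribes how the seed modes share the energy. The proof is in Appendix
C. We now state its ingredients.

\subsection{Coordinates}

\noindent{\bf Definition 2:} A holomorphic map $F=(F_j)_{j\in\J}$ with
$F(0)=0$ is {\it admissible} if a monomial $z_{j_1}\cdots z_{j_n}$ occurs in
the Taylor series of $F_j$ only when
\begin{equation}\label{rule}
j\equiv\pm j_1\pm\dots\pm j_n \pmod{2N}
\end{equation}
for some choice of signs.

\medskip
The vector fields of Section \ref{model} are admissible, because
$\sum_n\chi_l(n)=0$ unless $2N$ divides $l$. If $F$ and $G$ are admissible, so
are $F\circ G$ and $dF\cdot G$.

\medskip\noindent{\bf Proposition 1:} {\it There are $R,C>0$ and, for each
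$N\ge2$, an injective holomorphic map $A$ on $\B_0(R)$ that is real, is
admissible, commutes with $\rho$, and satisfies
\begin{equation}\label{Aest}
\|A(\zeta)-\zeta\|_1\le C\|\zeta\|_0^2,\qquad CR\le1 .
\end{equation}
The substitution $z=A(\zeta)$ turns (\ref{eqmo}) into
\begin{equation}\label{zeta}
\dot\zeta_j=iW_j(\zeta)\zeta_j+Y_j(\zeta),
\end{equation}
with the following properties.

a) $W_j=-W_{-j}$ is holomorphic on $\B_0(R)$. It is a real power series in the
products $J_q=\zeta_q\zeta_{-q}$, beginning with $\Lambda_j+J_{|j|}/m_j$.

b) For all $j$, $W_j-\Lambda_j=O(1)$ on $\B_1(R)$ and $W_j-\Lambda_j=O(N)$ on
$\B_0(R)$, uniformly in $j$.

c) $Y$ is real, reversible and admissible, and
$\|Y(\zeta)\|_0=O(N^{-2}\|\zeta\|_1^3)$ on $\B_1(R)$.}

\medskip
The proof is in Appendix A. The map $A$ need not be symplectic. We use
reversibility in place of the Hamiltonian structure.

\subsection{Small divisors}

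The linear frequencies flatten at the top of the spectrum. The following lemma
takes the place of the frequency asymptotics usual in KAM theory for partial
differential equations.

\medskip\noindent{\bf Lemma 1:} {\it For $a,b\in\J\cup\{0\}$ we have
$|\Lambda_a-\Lambda_b|\ge(a-b)^2N/\pi^3$. If $K\ge1$ and $|x|\le q_sK/h^2$,
then at most $CK\sqrt N$ pairs $a\ne b$ satisfy
$|x+\Lambda_a-\Lambda_b|\le K$. Here $C$ depends only on $q_s$.}

\medskip\noindent{\bf Proof.} By symmetry we may take $d=a-b>0$. With
$n=|a+b|$,
\[
\Lambda_a-\Lambda_b=4h^{-3}\sin\frac{dh}{4}\cos\frac{nh}{4}.
\]
Since $n\le2N-d$, the cosine is at least $\sin(dh/4)$, which is at least
$dh/2\pi$. This proves the first claim. It also shows that the pairs to be
counted have $d\le C\sqrt{KN}$. For fixed $d$, the values at $n<n'$ differ by
\[
8h^{-3}\sin\frac{dh}{4}\,\sin\frac{(n'+n)h}{8}\,\sin\frac{(n'-n)h}{8}
\ \ge\ \frac{(n'-n)^2}{4\pi^3}.
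\]
Hence at most $C\sqrt K$ values of $n$ occur for each $d$, and each gives at
most two pairs. \qed

\medskip
We also need a KAM theorem whose constants do not depend on the number of
transverse variables. Let $\J'=-\J'$ be a finite set of nonzero integers. Let
$\theta$ be $s$ angles, and give
$w=(\tau,\eta)\in\mathbb C^s\times\mathbb C^{\J'}$ the Euclidean norm. Consider
\begin{equation}\label{abstract}
\dot\theta=\omega(\xi)+F^\theta,\qquad \dot\tau=F^\tau,\qquad
\dot\eta_j=i\mu_j(\xi)\eta_j+F^j ,
\end{equation}
where $F=(F^\theta,F^w)$ depends on $(\theta,w,\xi)$ and $\mu_{-j}=-\mu_j$.
Real states have $\theta,\tau$ real and $\eta_{-j}=\bar\eta_j$. Put $\mu_0=0$,
and $|\ell|=\sum|\ell_i|$ for $\ell\in\mathbb Z^s$. The indices $a,b$ range
over $\J'\cup\{0\}$. For numbers $L,{\cal N}\ge1$ and $\delta>0$, assume the
following.

\begin{itemize}
\item[(K1)] $\omega,\mu_j,F$ are holomorphic for $|{\rm Im}\,\theta_i|<1$,
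$|w|<1$, ${\rm dist}(\xi,\Xi)<1/L$, and $|F^\theta|+|F^w|\le\delta$ there.
They are real for real $\xi$. The system is reversible under
$(\theta,\tau,\eta_j)\mapsto(-\theta,\tau,\eta_{-j})$.
\item[(K2)] There are real constants $\omega^*,\mu_a^*$, with $\mu_0^*=0$,
such that $|\omega-\omega^*|\le L$, $|\mu_a-\mu_a^*|\le L$, and
$|\mu_a^*-\mu_b^*|\ge2L+3$ for $a\ne b$.
\item[(K3)] For all $\ell\ne0$ and $a,b$, there is $i$ with
$|\partial_{\xi_i}(\ell\cdot\omega+\mu_a-\mu_b)|\ge|\ell|/L$ on $\Xi$.
\item[(K4)] For each $\ell\ne0$, at most ${\cal N}|\ell|$ pairs $a\ne b$
satisfy $|\ell\cdot\omega^*+\mu_a^*-\mu_b^*|\le(3L+4)|\ell|$.
\end{itemize}

\noindent{\bf Proposition 2:} {\it There are $c,C>0$, depending only on
$s,L,\Xi$, such that the following holds if $0<\gamma\le1$ and
$\delta\le c\gamma$. There is a compact $\Xi_\infty\subset\Xi$ with
${\rm meas}(\Xi\setminus\Xi_\infty)\le C{\cal N}\gamma$. For each
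$\xi\in\Xi_\infty$, a real analytic change of variables
\[
\theta=\varphi+G^0(\varphi),\qquad w=w'+G^1(\varphi)+G^2(\varphi)w',\qquad
|G^0|,|G^1|,|G^2|\le C\delta/\gamma,
\]
brings (\ref{abstract}) to the form
\[
\dot\varphi=\omega^\infty+O(|w'|),\qquad\dot\tau'=O(|w'|^2),\qquad
\dot\eta_j'=i\mu_j^\infty\eta_j'+O(|w'|^2).
\]
The $\mu_j^\infty$ are real, $\omega^\infty$ is Diophantine, and
$|\omega^\infty-\omega(\xi)|\le2\delta$.}

\medskip
The proof, in Appendix B, follows the classical scheme for reversible systems
\cite{Mos,Sev} and for elliptic tori \cite{Kuk,Pos}. We give it in full because
the independence of the dimension is essential.

\section{Sequence of mode excitations}\label{sequence}

\noindent{\bf Definition 3:} A mode $q$ belongs to $\D_k$ if $k+1$ is the
least $n$ for which $q\equiv\pm p_1\pm\dots\pm p_n \pmod{2N}$ with
$p_1,\dots,p_n\in\D_0$. We then put $k(\pm q)=k$. If there is no such
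representation, we put $k(\pm q)=2N$.

\medskip
These are the groups found in \cite{CEB,CE} for the formal series of the
$\alpha$--model. The partial sums of a shortest representation are distinct
modulo $2N$, so $k(q)\le2N$ for every $q$. Consequently (\ref{rule}) implies
\begin{equation}\label{subadd}
k(j)+1\le\sum_{i=1}^n\big(k(j_i)+1\big).
\end{equation}

\noindent{\bf Theorem 2:} {\it Let $\hat\lambda=\max(\lambda,N^{-1/6})$. The
constants of Theorem 1 can be chosen so that $C\hat\lambda\le1/2$ and every
trajectory on its tori satisfies
\begin{equation}\label{loc}
E_q(t)\le E\,(C\hat\lambda)^{k(q)}\qquad
\mbox{for all } q\notin\D_0,\ q\le N-1,\ t\in\mathbb R .
\end{equation}}

Since $k(q)\ge q/q_s-1$, the spectrum is exponentially localized. For fixed
$\lambda$ and $N\ge\lambda^{-6}$, the right side of (\ref{loc}) is
$E(C\lambda)^{k(q)}$. The theorem is proved together with Theorem 1 in
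Appendix C, by running the KAM iteration in variables rescaled by
\[
(T_\sigma\zeta)_j=\sigma^{k(j)+1}\zeta_j .
\]
The next lemma shows that this rescaling does not worsen the estimates.

\medskip\noindent{\bf Lemma 2:} {\it Let $F$ be admissible and holomorphic on
$\B_1(R)$, with $\|F(\zeta)\|_p\le c\|\zeta\|_1^n$ for some $p\in\{0,1\}$. Then
$T_\sigma^{-1}\circ F\circ T_\sigma$ obeys the same bound for
$0<\sigma\le1$.}

\medskip\noindent{\bf Proof.} Fix $\zeta$. By (\ref{subadd}), the function
$\sigma\mapsto F_j(T_\sigma\zeta)$ vanishes to order at least $k(j)+1$ at
$\sigma=0$. So $\sigma\mapsto T_\sigma^{-1}F(T_\sigma\zeta)$ is holomorphic on
the closed unit disc. For $|\sigma|=1$, $T_\sigma$ is an isometry in both
norms, and the bound holds. The maximum principle extends it to the disc. \qed

\section{Localization profiles}\label{profiles}

Let $\D_0=\{1,\dots,s\}$, so that $\D_k=\{ks+1,\dots,(k+1)s\}$ for large $N$.
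For a nonzero multi--index ${\bf n}\in\mathbb N^s$, write
$|{\bf n}|=\sum n_i$ and $\langle{\bf n}\rangle=\sum i\,n_i$. Put
$c_{\bf n}=1$ if $|{\bf n}|=1$, and otherwise
\begin{equation}\label{rec}
c_{\bf n}=\frac{6\langle{\bf n}\rangle}{\langle{\bf n}\rangle^3-\sum_i i^3n_i}
\sum_{{\bf n}'+{\bf n}''={\bf n}}c_{{\bf n}'}c_{{\bf n}''},
\end{equation}
the sum being over ordered pairs of nonzero multi--indices. All $c_{\bf n}$
are positive.

\medskip\noindent{\bf Theorem 3:} {\it Fix $k\ge1$ and $ks<q\le(k+1)s$. For
large $N$ and $N^{-1/6}\le\lambda\le\lambda_0$, the time average of $E_q$ on
the tori of Theorem 1 satisfies
\begin{equation}\label{sharp}
\frac{\alpha^2N^3}{\pi^4}\,\overline E_q=\lambda^{k+1}
\Bigg(\sum_{|{\bf n}|=k+1,\ \langle{\bf n}\rangle=q}c_{\bf n}^2\,\xi^{\bf n}
+O(\lambda)\Bigg).
\end{equation}
The constant in $O(\lambda)$ may depend on $q$.}

\medskip
The proof is in Appendix D. The sum is positive, so the exponent in
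(\ref{loc}) cannot be improved. We give three examples.

\medskip
i) {\it $q$--breathers.} For $s=1$ the recursion gives $c_q=q$, because
$\sum_{l=1}^{q-1}l(q-l)=(q^3-q)/6$. To leading order,
\[
\overline E_q=q^2\left(\frac{\alpha^2N^4\varepsilon}{\pi^4}\right)^{q-1}E .
\]
This is the law obtained perturbatively in \cite{FIK}, here with an error
bound uniform in $N$.

\medskip
ii) {\it The first group of a packet.} For $|{\bf n}|=2$, formed from the seed
modes $i$ and $j$, we get $c_{\bf n}=4/(ij)$ if $i\ne j$ and $c_{\bf n}=2/i^2$
if $i=j$. Give the seed modes equal energies, and let
$\lambda_*=\alpha^2N^4\varepsilon/\pi^4s^4$. As a function of $s$, the leading
term of $\overline E_q/\overline E_1$ is of order $\lambda_*$ at the median
mode $q\approx3s/2$, in agreement with (\ref{law}). At $q=s+1$ it is of order
$s\lambda_*$. So small $\lambda_*$ does not make all leading terms small
uniformly in $s$.

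\medskip
iii) {\it Fixed specific energy.} We use the known replication of solutions
\cite{Rink2,KFIM}. Take a torus of Theorem 1 with any $\D_0$, and extend its
trajectories to odd $2N$--periodic sequences. For every integer $p\ge1$ they
solve the lattice with $x_0=x_{pN}=0$. In that lattice mode $pq$ has energy
$pE_q$, and all other modes are at rest. Hence arbitrarily long lattices have
$s$--dimensional $q$--tori with seed modes $p\D_0$, with the same specific
energy and the same normalized profile. We do not claim that these replicated
tori are stable.

\section{Conclusions}\label{concl}

1) For $\alpha\neq0$ and any fixed seed modes, linearly stable $q$--tori exist
in all sufficiently long lattices up to $\varepsilon=cN^{-4}$. They exist for
all amplitudes outside a set of relative measure $O(N^{-1/6})$.

2) The sequence of mode excitations of \cite{CE}, derived there for formal
series, bounds the spectrum of true solutions at all times.

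3) For low--frequency packets, the dependence on $N^4\varepsilon$ in
(\ref{law}) is exact, with the coefficients given by (\ref{sharp}).

4) Our constants depend on $\D_0$ and have not been computed, so the theorems
do not certify the particular numerical examples of \cite{CE}. We do not treat
$\alpha=0$, packets with $s$ proportional to $N$, or general high--frequency
seed modes. The convergence of the PL series themselves also remains open.

\appendix
\section{Proof of Proposition 1}

{\bf Results used.} Consider the periodic Toda lattice
$H_T=\sum({\sf p}_n^2/2+e^{{\sf q}_n-{\sf q}_{n+1}})$ with $2N$ particles and
$\sum{\sf q}_n=\sum{\sf p}_n=0$. In terms of the unitary Fourier transform, its
travelling wave amplitudes are
\[
\psi_l=\frac{\hat{\sf p}_l+i\Omega_l\hat{\sf q}_l}{\sqrt{2\Omega_l}},\qquad
\psi_l^*=\frac{\hat{\sf p}_{-l}-i\Omega_l\hat{\sf q}_{-l}}{\sqrt{2\Omega_l}},
\qquad 1\le l\le2N-1 .
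\]
Put $I_l=\psi_l\psi_l^*$ and
\[
\|\psi\|_p^2=\frac{1}{8Nh^4}\sum_l\min(l,2N-l)^{2p}\,\Omega_l
\left(|\psi_l|^2+|\psi_l^*|^2\right).
\]
Up to an absolute constant, these norms are $N^2$ times those of \cite{BM}. We
use two published results.

\begin{itemize}
\item[(T1)] (\cite{HK1}; \cite{BM}, Theorems 1.1 and 1.3 of the arXiv version,
with both regularity indices zero.) There is a real analytic symplectic map
$\Phi$, tangent to the identity at $0$, such that $H_T\circ\Phi$ is a function
${\cal H}(I)$. The maps $\Phi^{\pm1}$ are holomorphic on a
$\|\cdot\|_0$--ball of radius independent of $N$, where
$\|\Phi^{\pm1}(\psi)-\psi\|_1\le C\|\psi\|_0^2$.
\item[(T2)] (\cite{HK2}, Theorem 1.1.)
${\cal H}(I)=2N+\sum\Omega_lI_l+\frac1{8N}\sum I_l^2+\cdots$, where the
omitted terms have degree at least three in $I$.
\end{itemize}

\noindent{\bf Symmetries.} Let $\Rot_\vartheta$ multiply $\psi_l$ by
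$e^{i\vartheta_l}$ and $\psi_l^*$ by $e^{-i\vartheta_l}$. Let $S$ be one of
three maps: the shift $n\mapsto n+1$, the reflection
$({\sf q}_n,{\sf p}_n)\mapsto-({\sf q}_{-n},{\sf p}_{-n})$, or the time
reversal ${\sf p}\mapsto-{\sf p}$. Each is an isometry that permutes the
coordinates up to phases. So $S\Rot_\vartheta=\Rot_{\vartheta'}S$, where
$\vartheta\mapsto\vartheta'$ is a signed permutation. We claim that
$\tilde S=\Phi^{-1}S\Phi$ satisfies the same relation,
\begin{equation}\label{equiv}
\tilde S\circ\Rot_\vartheta=\Rot_{\vartheta'}\circ\tilde S .
\end{equation}

Indeed, $\tilde S$ maps orbits of the flow $\Rot_{t\nabla{\cal H}(I)}$ to
orbits, possibly reversing time. Along an orbit, each component of $\tilde S$
is therefore a single exponential in $t$. If $\nabla{\cal H}(I)$ is rationally
independent, it follows that each component of
$\vartheta\mapsto\tilde S(\Rot_\vartheta\psi)$ has at most one nonzero Fourier
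coefficient. By (T2), such $\psi$ are dense among small real states. The
Fourier coefficients are analytic in $\psi$, and the product of two distinct
ones vanishes identically. Hence only one of them is not identically zero. Since
$d\tilde S(0)=S$, it is the same one as for $S$. This proves (\ref{equiv}).

\medskip\noindent{\bf The map $A$.} We apply Bochner's averaging method for
linearizing a compact group action. With normalized Haar measure, put
\[
B=\int\Rot_{-\vartheta}\circ\Phi\circ\Rot_\vartheta\circ\Phi^{-1}\,d\vartheta .
\]
This map is real, and by (\ref{equiv}) it commutes with all three symmetries.
By (T1), $\|B(\psi)-\psi\|_1\le C\|\psi\|_0^2$. By Cauchy's estimate and the
contraction principle, $A=B^{-1}$ exists on a smaller ball, independent of $N$,
and has the same properties. We reduce $R$ below without further comment.

The map $\Theta=B\circ\Phi$ commutes with all rotations and is tangent to the
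identity. So $B$ carries the Toda equations into
\[
\dot\psi_l=i\,\partial_l{\cal H}\big(I(\Theta^{-1}\psi)\big)\,\psi_l ,
\]
with the opposite sign for $\psi_l^*$. Here $I_l\circ\Theta^{-1}$ is rotation
invariant, hence equal to $I_l$ plus terms of higher degree in $I$.

The lattice with fixed ends is the fixed subspace of the reflection, through
odd extension and $({\sf q},{\sf p})=-2\alpha(x,y)$. On it $\psi_N=\psi_N^*=0$.
Moreover $\psi_q$ and $\psi_{2N-q}$ are multiples of $z_q$, their starred
partners are multiples of $z_{-q}$, and
\[
I_q=I_{2N-q}=4Nh^4z_qz_{-q}/\Omega_q .
\]
The norms restrict to those of Section \ref{model}, and time reversal restricts
to $\rho$. We restrict $A$ and $B$ to this subspace. The shift multiplies
$\psi_l,\psi_l^*$ by $e^{\mp ilh}$, so commutation with it makes the
restrictions admissible. The Toda equations become
$\dot\zeta_j=iW_j\zeta_j$. By (T2), $W_q$ begins with
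$h^{-3}(\Omega_q+I_q/4N)=\Lambda_q+J_q/m_q$. This proves (\ref{Aest}) and a).

\medskip\noindent{\bf Proof of c).} The norm
\[
|f|_*=\max_n|f(n)|+\Big(\frac{1}{Nh^2}\sum_{n=0}^{N-2}|f(n+1)-f(n)|^2\Big)^{1/2}
\]
satisfies $|f_1f_2|_*\le|f_1|_*|f_2|_*$. The Cauchy--Schwarz inequality and
Parseval's identity give
\begin{equation}\label{alg}
|u(z)|_*\le C\|z\|_1,\qquad
\Big(\sum_jm_j^2\,|[f]_j|^2\Big)^{1/2}\le2|f|_* .
\end{equation}
Now $g-g_T$ is $h^2u^3$ times an entire function of $h^2u$. So the difference
$Z$ of the FPU and Toda vector fields satisfies
$\|Z(z)\|_0\le Ch^2\|z\|_1^3$ on $\B_1(2R)$. We have
$Y=(dB\cdot Z)\circ A$, and $dB$ is bounded in $\|\cdot\|_0$ by Cauchy's
estimate. This proves c).

\medskip\noindent{\bf Proof of b).} Put $U=u\circ A$ and
$\partial_j=\partial/\partial\zeta_j$. The conjugacy of the Toda equations reads
\begin{equation}\label{conj}
\sum_lW_l\,\zeta_l\,\partial_lA_j=\Lambda_jA_j+\frac{m_j}{2}[g_T(U)]_j .
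\end{equation}
For a holomorphic function $f$, let $f^{(0)}$ be its average over the rotations
$\zeta_{\pm q}\mapsto e^{\pm i\vartheta_q}\zeta_{\pm q}$. Let
$\zeta_jf^{(j)}$ be the part of its Taylor series of the form $\zeta_j$ times a
series in the $J_q$. One checks on monomials that
\begin{equation}\label{avg}
f^{(j)}(\zeta)=\int_0^1(\partial_jf)^{(0)}(\zeta^t)\,dt,
\end{equation}
where $\zeta^t$ is $\zeta$ with its $j$--th entry multiplied by $t$. Rotations
and $\zeta\mapsto\zeta^t$ preserve both balls $\B_p(R)$. The corresponding
parts of (\ref{conj}) are
\begin{equation}\label{parts}
(W_j-\Lambda_j)A_j^{(j)}=\frac{m_j}{2}[g_T(U)]_j^{(j)},\qquad
A_j^{(0)}=-\frac{h^2}{2}[g_T(U)]_j^{(0)} .
\end{equation}

Cauchy's estimate applied to (\ref{Aest}) gives, on $\B_0(R)$,
\[
|\partial_jA_j-1|\le\tfrac12,\qquad \partial_jU=\chi_j+V_j,\qquad |V_j|_*\le C .
\]
Hence $|A_j^{(j)}|\ge1/2$. By (\ref{avg}) and (\ref{parts}), it suffices to
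bound the rotation average of
\begin{equation}\label{three}
m_j[g_T'(U)\,\partial_jU]_j=2m_j[U\chi_j]_j
+m_j\big[(g_T'(U)-2U)\chi_j\big]_j+m_j[g_T'(U)V_j]_j .
\end{equation}

On $\B_1(R)$ we have $|U|_*\le C$. The third term on the right is $O(1)$ by
(\ref{alg}), and the second is $O(Nh^2)$. The first need not be bounded before
averaging. However, the second identity in (\ref{parts}) says that $U^{(0)}$
equals $-h^2g_T(U)^{(0)}$ minus its mean over $n$. Thus
$\max_n|U^{(0)}|\le Ch^2$, and the average of the first term is $O(Nh^2)$.

On $\B_0(R)$ we have $\max_n|U|\le C\sqrt N$, so $|g_T'(U)|\le C|U|$ pointwise.
The mean squares over $n$ of $U$ and $\partial_jU$ are bounded. So the left side
of (\ref{three}) is $O(N)$. \qed

\section{Proof of Proposition 2}

{\bf Parameters.} We choose $\kappa\le4^{-2s-4}$ small, then $K_0$ large, and
then $c$ small. Put
\[
K_n=4^nK_0,\quad \gamma_n=\gamma K_n^{-s-2},\quad
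t_n=\tfrac12+2^{-n-1},\quad r_n=\kappa^{2n},\quad \delta_n=\kappa^n\delta,
\]
\[
d_0=\frac1L,\qquad d_{n+1}=\frac{\gamma_n}{6(2L^2+1)K_n}.
\]
Let $D_n=\{|{\rm Im}\,\theta_i|<t_n,\ |w|<r_n\}$. We construct compact sets
$\Xi=\Xi_0\supset\Xi_1\supset\cdots$, and denote by $O_n$ the complex
$d_n$--neighborhood of $\Xi_n$. For vectors put
$|F|_n=|F^\theta|+|F^w|/r_n$.

At step $n$ we have a real, reversible, holomorphic field $X_n+F_n$ on
$D_n\times O_n$, where
\[
X_n=\big(\omega^n,\,0,\,(i\mu_j^n\eta_j)_j\big),\qquad |F_n|_n\le\delta_n .
\]
Each frequency differs from its initial value by $n$ increments. The increment
of index $p<n$ is holomorphic on $O_p$ and bounded by $\delta_p$.

By Cauchy's estimate, that increment has derivative at most $2\delta_p/d_p$ on
the $d_p/2$--neighborhood of $\Xi_p$. Its Lipschitz constant on $\Xi_p$ is at
most $4\delta_p/d_p$: use the derivative for points closer than $d_p/2$, and
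the supremum for the others. Note that $\sum_p\delta_p\le2\delta\le1$ and
$\sum_p\delta_p/d_p\le C\delta/\gamma$.

\medskip\noindent{\bf Divisors.} Let $\Xi_{n+1}$ consist of the $\xi\in\Xi_n$ with
\begin{equation}\label{mel}
|\ell\cdot\omega^n+\mu_a^n-\mu_b^n|\ge\gamma_n\qquad
\mbox{for all } 0<|\ell|\le K_n \mbox{ and all } a,b .
\end{equation}
The frequencies have derivatives at most $2L^2+1$ on the
$d_n/2$--neighborhood of $\Xi_n$. So (\ref{mel}) holds on $O_{n+1}$ with
$\gamma_n/2$ in place of $\gamma_n$. By (K2), the real parts of the $\mu_a^n$
are at mutual distance at least one.

\medskip\noindent{\bf One step.} Drop the index on $X_n$ and $F_n$. Let $\bar F$ be
\[
\big(F^\theta(\theta,0),\ F^w(\theta,0)+\partial_wF^w(\theta,0)\,w\big),
\]
truncated to the harmonics $|\ell|\le K_n$. By reversibility, $F^\tau$ is odd in
$\theta$ at $\eta=0$. So $F^\tau(\cdot,0)$ and $\partial_\tau F^\tau(\cdot,0)$
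have mean zero. Let $\hat F$ consist of the mean of $F^\theta(\cdot,0)$ and the
diagonal terms $f_j\eta_j$, where $f_j$ is the mean of
$\partial_{\eta_j}F^j(\cdot,0)$. Reversibility gives $f_{-j}=-f_j$, and reality
gives $f_{-j}=\overline{f_j}$ for real $\xi$. Thus $X_{n+1}=X+\hat F$ has the
required form, with increments at most $\delta_n$.

We solve
\begin{equation}\label{hom}
dG\cdot X-dX\cdot G=\bar F-\hat F,\qquad
G=\big(G^0(\theta),\ G^1(\theta)+G^2(\theta)w\big),
\end{equation}
by dividing each Fourier coefficient by its divisor
$i(\ell\cdot\omega^n+\mu_a^n-\mu_b^n)$. The components of $\tau$ carry the index
$0$. The terms whose divisor vanishes identically are absent from
$\bar F-\hat F$, and we set the corresponding coefficients of $G$ to zero. By
uniqueness, $G$ is real and commutes with the involution.

The harmonic $\ell$ of $\partial_wF^w(\cdot,0)$ is a matrix of operator norm at
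most $\delta_ne^{-|\ell|t_n}$. Its rows and columns obey the same bound in the
Euclidean norm. Along any row or column, the real parts of the numbers
$\ell\cdot\omega^n+\mu_a^n-\mu_b^n$ are one--separated, apart from one value
repeated $s$ times. Hence the inverse squared moduli of the divisors used sum
to at most $C\gamma_n^{-2}$. By Cauchy--Schwarz, all absolute row and column
sums of the harmonic $\ell$ of $G^2$ are at most
$C\delta_ne^{-|\ell|t_n}/\gamma_n$. By Schur's test, the same bound holds for
its operator norm (compare \cite{Pos}). The bounds for $G^0$ and $G^1$ are
immediate. Summing over $\ell$ and using Cauchy's estimate, we get on
$D_{n+1}\times O_{n+1}$
\begin{equation}\label{Gest}
|G|_n,\ |dG|_n\ \le\ e_n:=CK_n^{2s+3}\delta_n/\gamma\ \le\ 4^{-n}e_0 .
\end{equation}
Here $|dG|_n$ is the operator norm associated with $|\cdot|_n$.

For $c$ small, $e_0\le\kappa^2/8$. Then $\Psi_n={\rm id}+G$ maps $D_{n+1}$ into
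\[
\{|{\rm Im}\,\theta_i|<t_n-2^{-n-3},\ |w|<2r_{n+1}\}\subset D_n .
\]
Since $X$ is affine, $X\circ\Psi_n=X+dX\cdot G$ exactly. By (\ref{hom}), the
pull--back of $X+F$ is $X_{n+1}+F_{n+1}$, with
\[
F_{n+1}=(1+dG)^{-1}\big[(F\circ\Psi_n-F)-dG\cdot\hat F+(F-\bar F)\big].
\]
The size of the frequencies does not enter this formula.

We have $|\cdot|_n\le|\cdot|_{n+1}\le\kappa^{-2}|\cdot|_n$. In the norm
$|\cdot|_{n+1}$, the inverse of $1+dG$ is therefore bounded by $2$. The first
two terms in the bracket are at most $C\kappa^{-2}2^ne_n\delta_n$. The term
$F-\bar F$ consists of a Taylor remainder, at most $C\kappa^2\delta_n$, and a
Fourier tail. Altogether
\[
|F_{n+1}|_{n+1}\le C_*\delta_n\left(\kappa^2
+\kappa^{-2}2^{ns}e^{-2^{n-3}K_0}+\kappa^{-2}2^ne_n\right),
\]
where $C_*$ depends only on $s$. Choosing $\kappa$, $K_0$ and $c$ in this order
makes each of the three contributions at most $\kappa\delta_n/3$, for all $n$.
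This closes the induction.

\medskip\noindent{\bf Convergence.} Let $\xi\in\Xi_\infty=\bigcap\Xi_n$. The maps
$\Psi_0\circ\dots\circ\Psi_{n-1}$ have the form stated in the proposition. By
(\ref{Gest}), their three coefficient functions are bounded by
$C\sum e_p\le C\delta/\gamma$ for $|{\rm Im}\,\theta_i|<1/2$. By Cauchy's
estimate, consecutive ones differ by at most $Ce_n$ for
$|{\rm Im}\,\theta_i|<1/4$. So the maps converge to an analytic change of
variables, and the pull--backs of the original field converge on a fixed complex
neighborhood of the real torus $w=0$. At $w=0$ the quantities $F_n^\theta$,
$F_n^w$ and $\partial_wF_n^w$ are at most $\delta_n$. The limit therefore has the
stated form. Also $|\ell\cdot\omega^\infty|\ge\gamma_n-2K_n\delta_n\ge\gamma_n/2$
for $0<|\ell|\le K_n$, so $\omega^\infty$ is Diophantine.

\medskip\noindent{\bf Measure.} If (\ref{mel}) fails at a point of $\Xi_n$, then
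\[
|\ell\cdot\omega^*+\mu_a^*-\mu_b^*|\le1+(L+1)(|\ell|+2)\le(3L+4)|\ell| .
\]
All pairs $a=b$ give the same condition. By (K4), at most $1+{\cal N}K_n$
conditions can fail for each $\ell$. On $\Xi_n$, each divisor differs from the
function in (K3) by a function with Lipschitz constant at most
$C|\ell|\delta/\gamma\le|\ell|/2L$. So on each line parallel to the
$\xi_i$--axis, the condition fails on a set of diameter at most $4L\gamma_n$. By
Fubini's theorem,
\[
{\rm meas}(\Xi\setminus\Xi_\infty)\le C{\cal N}\sum_nK_n^{s+1}\gamma_n
\le C{\cal N}\gamma .
\]
\qed

\section{Proof of Theorems 1 and 2}

{\bf Rescaling.} Let $\J'=\{j\in\J:|j|\notin\D_0\}$, and put
\begin{equation}\label{vvar}
v_{\pm q_i}=\left(\xi_i+\frac{\tau_i}{N}\right)^{1/2}e^{\pm i\theta_i},\qquad
v_j=\frac{\eta_j}{N}\quad(j\in\J').
\end{equation}
Take $|{\rm Im}\,\theta_i|<1$, $|w|<1$, $\xi$ in a small fixed complex
neighborhood of $\Xi$, and $N$ large. Then the $|v_{\pm q_i}|$ are bounded away
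from zero, and $\|v\|_1\le M$ for a constant $M$. Set
\[
\sigma=\frac{2M}{R}\,\hat\lambda^{1/2},\qquad
\zeta=T_\sigma\big(\sqrt\lambda\,v/\sigma\big),\qquad\mbox{that is,}\quad
\zeta_j=\sqrt\lambda\,\sigma^{k(j)}v_j .
\]
For $\lambda_0$ small and $N_0$ large, $\sigma\le1$. Also
$\|\sqrt\lambda\,v/\sigma\|_1\le R/2$. In the time $\lambda h^3t$, equation
(\ref{zeta}) becomes
\[
\dot v_j=i\lambda^{-1}W_j(\zeta)v_j+\tilde Y_j,\qquad
\tilde Y=\sigma\lambda^{-3/2}\,(T_\sigma^{-1}YT_\sigma)\big(\sqrt\lambda\,v/\sigma\big).
\]
By Lemma 2 and Proposition 1c,
\begin{equation}\label{Yest}
\|\tilde Y\|_0\le CN^{-2}\sigma^{-2}\le CN^{-11/6}.
\end{equation}

\noindent{\bf Frequencies.} Let $\omega_i(\xi)$ and $\mu_j(\xi)$ be the values of
$\lambda^{-1}W_{q_i}$ and $\lambda^{-1}W_j$ at $w=0$. Restricted to the seed
modes, $W_j-\Lambda_j$ is a holomorphic function of $J_{q_1},\dots,J_{q_s}$ on a
fixed polydisc. It is bounded there by Proposition 1b. Since
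$J_{q_i}=\lambda\xi_i$, Proposition 1a and Cauchy's estimate give
\begin{equation}\label{twist}
\omega_i=\frac{\Lambda_{q_i}}{\lambda}+\frac{\xi_i}{m_{q_i}}+O(\lambda),\qquad
\mu_j=\frac{\Lambda_j}{\lambda}+O(\lambda).
\end{equation}
The remainders and their $\xi$--derivatives are $O(\lambda)$ uniformly in $j$.

For $|w|<1$, each $\lambda^{-1}W_j$ differs from its value at $w=0$ by $O(1/N)$.
For the dependence on $\tau$ this follows from (\ref{twist}). For $\eta$, split
$\zeta=\zeta'+\zeta''$ into its seed and non--seed parts. The function
$W_j-\Lambda_j$ is even in $\zeta''$, and it is $O(N)$ for $\|\zeta''\|_0<R/2$.
By the Schwarz lemma,
\[
|W_j(\zeta)-W_j(\zeta')|\le CN\|\zeta''\|_0^2\le C\lambda/N .
\]

\noindent{\bf Hypotheses.} In the variables (\ref{vvar}) the equations are
\begin{eqnarray*}
\dot\theta_i&=&\lambda^{-1}W_{q_i}
+\frac1{2i}\big(\tilde Y_{q_i}/v_{q_i}-\tilde Y_{-q_i}/v_{-q_i}\big),\\
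\dot\tau_i&=&N\big(v_{-q_i}\tilde Y_{q_i}+v_{q_i}\tilde Y_{-q_i}\big),\\
\dot\eta_j&=&i\lambda^{-1}W_j\,\eta_j+N\tilde Y_j .
\end{eqnarray*}
They are real and reversible. By (\ref{Yest}) and the preceding paragraph, (K1)
holds with $\delta=CN^{-5/6}$.

Take $\omega_i^*=\Lambda_{q_i}/\lambda$ and $\mu_j^*=\Lambda_j/\lambda$. By
(\ref{twist}), we can fix $L\ge2sq_s$, independent of $N$ and $\lambda$, for
which (K1) and the upper bounds in (K2) hold. The separation in (K2) holds for
large $N$ by Lemma 1.

For (K3), choose $i$ with $|\ell_i|\ge|\ell|/s$. The derivative is
$\ell_i/m_{q_i}+O(\lambda|\ell|)$, whose modulus is at least $|\ell|/2sq_s$ if
$\lambda_0$ is small.

For (K4), require $(3L+4)\lambda_0\le1$. Lemma 1, with $K=|\ell|$ and
$x=\sum\ell_i\Lambda_{q_i}$, gives ${\cal N}=C\sqrt N$.

\medskip\noindent{\bf The tori.} Apply Proposition 2 with $\gamma=N^{-2/3}$. Both
$\delta/\gamma$ and ${\cal N}\gamma$ are $O(N^{-1/6})$. For $N\ge N_0$ this gives
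the set $\Xi_{N,\lambda}$ and the linearly stable tori $w'=0$. Their frequencies
in the original time are $\lambda h^3\omega^\infty$, and (\ref{freq}) follows
from (\ref{twist}). Let $v^0(\varphi)$ have entries
$\sqrt{\xi_i}\,e^{\pm i\varphi_i}$ at $\pm q_i$ and zero elsewhere. On the torus,
\begin{equation}\label{close}
\|v-v^0(\theta)\|_0\le C/N,\qquad \|v-v^0(\varphi)\|_1\le CN^{-1/6}.
\end{equation}
By (\ref{Aest}), $\|z-\zeta\|_1\le C\lambda$. The anharmonic energy is $O(h^2)$
relative to the harmonic energy, because $x_{n+1}-x_n=O(h^2)$. With (\ref{zvar}),
this gives (\ref{energies}).

Finally, $\|A(\zeta)\|_1\le2\|\zeta\|_1$ on $\B_1(R)$. By Lemma 2,
\begin{equation}\label{final}
T_\sigma^{-1}z=(T_\sigma^{-1}AT_\sigma)\big(\sqrt\lambda\,v/\sigma\big)
\end{equation}
has norm at most $2M\sqrt\lambda/\sigma$. Thus
$|z_q|^2\le4M^2\lambda\,\sigma^{2k(q)}$, and so $E_q\le CE\sigma^{2k(q)}$. For
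$k(q)\ge1$ the prefactor can be absorbed in the power, which gives (\ref{loc}).
Reducing $\lambda_0$ and enlarging $N_0$ does not change the constants, and
ensures $C\hat\lambda\le1/2$. \qed

\section{Proof of Theorem 3}

In this appendix constants may depend on $q$. Since $\hat\lambda=\lambda$, the
ratio $\sigma/\sqrt\lambda$ is constant. By Lemma 2 and Cauchy's estimate,
$T_\sigma^{-1}AT_\sigma$ is uniformly Lipschitz on the closure of $\B_1(R/2)$.
So (\ref{close}), (\ref{final}) and $N^{-1/6}\le\lambda$ give
\begin{equation}\label{zq}
z_q=A_q\big(\sqrt\lambda\,v^0(\varphi)\big)+O(\lambda^{(k+3)/2}).
\end{equation}

Restrict $A$ to the seed modes. It is bounded on a fixed polydisc, so each of
its Taylor coefficients is bounded uniformly in $N$. Call $\sum|j_i|$ the
{\it weight} of the monomial $\zeta_{j_1}\cdots\zeta_{j_n}$. By admissibility,
every monomial of $A_j$ has weight at least $|j|$. In particular $A_q$ has no
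terms of degree below $k+1$. A monomial of degree $k+1$ in $A_q$ has
$q=\sum\pm|j_i|$ when $N$ is large. A minus sign would make this sum smaller
than $ks$, so the weight is exactly $q$.

Now fix $|j|\le q$, and take in (\ref{conj}) the coefficient of a monomial of
weight $|j|$. The shifts $W_l-\Lambda_l$ raise the weight and do not contribute.
The coefficient of the monomial in $A_j$ is therefore multiplied by
\[
\sum_i\Lambda_{j_i}-\Lambda_j=\frac1{h^2}\Big(\sum_ij_i-j\Big)
+\frac1{24}\Big(j^3-\sum_ij_i^3\Big)+O(h^2).
\]
Its coefficient in $m_j[g_T(U)]_j$ is bounded. Unless all the $j_i$ have the sign
of $j$, the coefficient in $A_j$ is thus $O(h^2)$.

It remains to find the coefficient $a_{\bf n}$ of
$\zeta^{\bf n}=\zeta_1^{n_1}\cdots\zeta_s^{n_s}$ in $A_j$, for
$j=\langle{\bf n}\rangle$. We have $g_T(U)=U^2+O(h^2)$ and
$\chi_l\chi_{l'}=(\chi_{l+l'}+\chi_{l-l'})/2$. At weight $j$, only the products
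with $|l|+|l'|=j$ contribute to $[U^2]_j$, and each factor must have minimal
weight. For $|{\bf n}|\ge2$ this gives
\[
\frac1{24}\Big(j^3-\sum_ii^3n_i\Big)a_{\bf n}
=\frac j4\sum_{{\bf n}'+{\bf n}''={\bf n}}a_{{\bf n}'}a_{{\bf n}''}+O(h^2).
\]
Since $a_{\bf n}=1$ for $|{\bf n}|=1$, induction gives
$a_{\bf n}=c_{\bf n}+O(h^2)$. Now (\ref{zq}) reads
\[
\lambda^{-(k+1)/2}z_q=\sum_{|{\bf n}|=k+1,\ \langle{\bf n}\rangle=q}
c_{\bf n}\,\xi^{{\bf n}/2}e^{i{\bf n}\cdot\varphi}
+\sqrt\lambda\,f(\varphi)+O(\lambda),
\]
where $f$ is bounded and comes from the terms of degree $k+2$. Under
$\varphi\mapsto\varphi+(\pi,\dots,\pi)$, the first sum and $f$ have opposite
parity, so they are orthogonal. The frequencies are rationally independent, so
time averages equal averages over $\varphi$. Parseval's identity gives
(\ref{sharp}). \qed

\end{document}
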